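\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\tn}{tn}

\begin{document}
\title{Bounding the queue number of a graph by its genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood proved that graphs of Euler genus $g$ have queue number $O(g)$, and asked whether this can be improved to $o(g)$. We show that the queue number is $O(\sqrt g)$, which is optimal. We also show that the largest track number and the largest nonrepetitive chromatic number of such graphs are both $g^{2/3}$ up to logarithmic factors.
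\end{abstract}

\maketitle

\section{Introduction}
The \emph{queue number} was introduced by Heath, Leighton and Rosenberg \cite{HLR92,HR92}. Given a linear order of the vertices of a graph $G$, two edges $uv$ and $xy$ are \emph{nested} if $u<x<y<v$. A \emph{queue} is a set of edges no two of which are nested, and $\qn(G)$ is the least number of queues into which $E(G)$ can be partitioned, over all vertex orders. Equivalently \cite{HR92}, calling a set of pairwise nested edges a \emph{rainbow}, $\qn(G)$ is the minimum over all vertex orders of the size of a largest rainbow. Forbidding crossing edges in place of nested ones gives the \emph{stack number}.

The \emph{Euler genus} of $G$ is the least $g$ such that $G$ embeds in a closed surface, orientable or not, of Euler characteristic $2-g$. Malitz \cite{M94} showed in 1994 that the stack number grows at most like the square root of the genus. For the queue number, even boundedness on planar graphs remained open until the work of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood, who proved the following.

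\begin{theorem}[\cite{DJMMUW20}]\label{t:old}
Every graph of Euler genus $g$ has queue number at most $4g+49$.
\end{theorem}

Their proof deletes $2g$ shortest paths to make the graph planar, and spends a constant number of queues on each. The best known lower bound comes from the complete graph $K_n$, which has queue number $\lfloor n/2\rfloor$ and Euler genus $\Theta(n^2)$. This led them to the following problem.

\begin{question}[\cite{DJMMUW20}]\label{q:main}
Do graphs of Euler genus $g$ have queue number $o(g)$?
\end{question}

To our knowledge, the linear dependence on $g$ has not been improved since. Our main result answers Question \ref{q:main}, and shows that complete graphs are extremal up to a constant factor.

\begin{theorem}\label{t:main}
Every graph $G$ of Euler genus $g$ satisfies
\[
\qn(G)\leq 1440\sqrt g+283.
\]
\end{theorem}

We have not optimised the constants, so Theorem \ref{t:old} remains better for small $g$.

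Deleting $2g$ paths is also behind the linear bounds known for two other parameters. A \emph{track layout} is a partition of $V(G)$ into linearly ordered independent sets, called \emph{tracks}, with no \emph{crossing}: there are no edges $uv$ and $u'v'$ with $u<u'$ in one track and $v'<v$ in another. The least number of tracks is the \emph{track number} $\tn(G)$, and the results of \cite{DJMMUW20} give $\tn(G)=O(g)$. A vertex colouring is \emph{nonrepetitive} if there is no path $v_1\dots v_{2t}$ in which $v_i$ and $v_{i+t}$ have the same colour for all $i\leq t$. The least number of colours is denoted by $\pi(G)$. Dujmovi\'c, Esperet, Joret, Walczak and Wood \cite{DEJWW20} proved that $\pi(G)\leq 256\max\{2g,3\}$, leaving the true order of growth open (see the survey \cite{W21}). We find the correct exponent for both parameters, although a logarithmic gap remains.

\begin{theorem}\label{t:others}
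Every graph $G$ of Euler genus at most $g$, where $g\geq2$, satisfies
\[
\tn(G)=O\big(g^{2/3}\big)\qquad\text{and}\qquad \pi(G)=O\big(g^{2/3}(\log g)^{1/3}\big).
\]
For some such graphs, both parameters are $\Omega\big(g^{2/3}(\log g)^{-1/3}\big)$.
\end{theorem}

Our presentation borrows the game language used by Bowler, Erde, Lehner and Pitz \cite{BELP21} to bound the cop number. They treat the cutting of a surface along geodesics as a game between Marker, who says where a cut should go, and Cutter, who decides how it runs. The game records only the cyclic sequences of \emph{active arcs} on the boundary, and it is analysed by a potential. In their game Cutter keeps one piece, and Marker tries to keep few arcs active. In ours all pieces stay in play, and Marker tries to reach quickly a position in which each piece has at most five active arcs. This will show that a graph of Euler genus $g$ behaves like a graph with $O(g)$ edges, in the following sense.

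\begin{defn}\label{d:core}
A \emph{core decomposition} of a graph $H$ is a partition of $V(H)$ into a \emph{core} $X$ and \emph{cells} $W_1,\dots,W_N$, any of which may be empty, together with sets $B_1,\dots,B_N\subseteq X$ of size at most $5$, such that
\begin{itemize}
\item every edge of $H$ has both ends in $W_j\cup B_j$ for some $j$;
\item every $H[W_j]$ has treewidth at most $5$.
\end{itemize}
\end{defn}

\begin{theorem}\label{t:structure}
Every graph of Euler genus at most $g$, where $g\geq1$, has a partition of layered width at most $3$ whose quotient has a core decomposition with $|X|\leq 8g$ and $N\leq 18g$.
\end{theorem}

Layered width is defined in Section \ref{s:back}. The individual cuts in our game are the Sperner cuts of Pilipczuk and Siebertz \cite{PS21} and of \cite{DJMMUW20}. Theorem \ref{t:structure} is a close variant of a theorem of Kr\'al', Pek\'arkov\'a and \v{S}torgel \cite{KPS24}, who found a product structure with a single exceptional bag of size $O(g)$ and deduced that the twin-width is $O(\sqrt g)$. We prove the form that we need in full. The new results are Theorem \ref{t:main} and the upper bounds in Theorem \ref{t:others}.

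\section{Background}\label{s:back}
All graphs are finite and simple. A \emph{layering} of $G$ is a partition $(L_0,L_1,\dots)$ of $V(G)$ in which every edge lies within a layer or joins two consecutive layers. A partition of $V(G)$ into \emph{parts} has \emph{layered width} at most $\ell$ if, for some layering, each part meets each layer in at most $\ell$ vertices. Its \emph{quotient} has the parts as vertices, two of them being adjacent if $G$ has an edge between them.

In a \emph{lazy walk}, consecutive vertices are equal or adjacent. A coloured lazy walk $v_1\dots v_{2t}$ is \emph{repetitive} if $v_i$ and $v_{i+t}$ have the same colour for all $i\leq t$. A colouring is \emph{strongly nonrepetitive} if every repetitive lazy walk has $v_i=v_{i+t}$ for some $i$. We write $\pi^*(G)$ for the least number of colours in such a colouring. We will use the following known results.

\begin{theorem}\label{t:tools}
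Let $H$ be a graph.
\begin{enumerate}
\item If $H$ is the quotient of a partition of $G$ of layered width at most $3$, then $\qn(G)\leq 9\qn(H)+4$ \cite{DJMMUW20} and $\pi(G)\leq 12\pi^*(H)$ \cite{DEJWW20}.
\item If $H$ has treewidth at most $5$, then $\qn(H)\leq 31$ \cite{W17}, $\pi^*(H)\leq 4^5$ \cite{DEJWW20}, and $\tn(H)\leq c_0$ for an absolute constant $c_0$ \cite{DMW05}.
\item If $H$ has $m\geq1$ edges, then $\tn(H)=O(m^{2/3})$ \cite{DW04b}.
\end{enumerate}
\end{theorem}

A \emph{near-triangulation} is a plane graph whose outer face is bounded by a cycle and whose inner faces are triangles. Suppose that its vertices are coloured with three colours, so that each colour class meets the outer cycle in a non-empty path. Then \emph{Sperner's lemma} says that some inner face has vertices of all three colours.

Our starting position comes from the standard tree--cotree construction \cite{E03}.

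\begin{lemma}\label{l:open}
Let $G$ triangulate a closed surface of Euler genus $g\geq1$, and let $T$ be a rooted spanning tree of $G$. There is a subgraph $Z$, consisting of $g$ edges outside $T$ and the paths in $T$ from their ends to the root, with the following property. There are a near-triangulation $G^\circ$ with outer cycle $C_0$ and a homomorphism $\phi\colon G^\circ\to G$ such that
\begin{enumerate}
\item $\phi$ induces a bijection from the inner faces of $G^\circ$ to the faces of $G$;
\item $\phi$ maps $C_0$ onto $Z$, using each edge exactly twice;
\item $\phi$ maps the vertices outside $V(C_0)$ bijectively to $V(G)\setminus V(Z)$, and for each such vertex $v$ it maps the edges at $v$ bijectively to those at $\phi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ does not separate the surface, the dual graph has a spanning tree $D$ using no edge dual to an edge of $T$. Let $F$ be the set of edges of $G$ which are neither in $T$ nor dual to an edge of $D$. By Euler's formula $|F|=g$. Let $Z$ consist of $F$ and the paths in $T$ from the ends of its edges to the root.

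Gluing the faces of $G$ according to $D$ gives a closed disc, on whose boundary each edge of $E(T)\cup F$ appears twice. Now take the vertices outside $Z$ in order of decreasing depth in $T$. When we reach such a vertex, it appears exactly once on the boundary, between the two copies of the edge to its parent. Identifying these two copies leaves a closed disc. At the end we have a triangulated disc $G^\circ$, and the pasting map $\phi$ satisfies (1)--(3).

Two parallel edges of $G^\circ$ would be the two copies of an edge of $Z$, and so would both lie on $C_0$. This is impossible, since $Z$ contains a cycle and hence $C_0$ has length at least $6$. So $G^\circ$ is simple.
\end{proof}

\section{Relating layered partitions to a game}

\subsection{The tripod Marker-Cutter game}
Throughout this section and the next, indices $i\in\{1,2,3\}$ are taken modulo $3$.

\begin{defn}
A \emph{boundary cycle} is a cyclic sequence of at least three \emph{active arcs}, and its \emph{length} is the number of these arcs. A \emph{game state} is a finite collection of boundary cycles.

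In each turn, Marker selects a boundary cycle and divides it into three non-empty intervals $I_1,I_2,I_3$, in this cyclic order. Cutter picks an arc $a_i\in I_i$ for each $i$. She replaces the selected cycle by three cycles, the $i$th of which consists of the arcs from $a_i$ to $a_{i+1}$ inclusive, followed by one new arc. She may then discard any of these three, or replace it by a shorter boundary cycle.

The game ends when every boundary cycle has length at most $5$. The \emph{value} $v(k)$ is the least number of turns within which Marker can force the game to end, starting from a single boundary cycle of length $k$.
\end{defn}

Suppose that the selected cycle has length $k$. The $i$th new cycle contains no arc of $I_{i+2}$. Before any discarding or shortening, the three new cycles have length at least $3$ each and $k+6$ in total. Hence the lengths $k_i$ of the cycles that Cutter keeps satisfy
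\begin{equation}\label{e:lengths}
k_i\leq k-|I_{i+2}|+1\qquad\text{and}\qquad\sum_i(k_i-3)\leq k-3.
\end{equation}

\subsection{Cutting a region}
Let $G$ triangulate a closed surface of Euler genus $g\geq1$. Fix a breadth-first search tree $T$, and layer $G$ by distance from the root. Let $Z$, $G^\circ$, $C_0$ and $\phi$ be as in Lemma \ref{l:open}.

By Lemma \ref{l:open}(3), each vertex $v$ of $G^\circ$ outside $V(C_0)$ has a unique neighbour which $\phi$ maps to the parent of $\phi(v)$ in $T$. We call it the \emph{parent} of $v$. Following parents from $v$ gives a path which ends on $C_0$, and whose image meets each layer at most once.

We will build a partition of $V(G)$ one part at a time. A vertex $v$ of $G^\circ$ is \emph{assigned} to a part if $\phi(v)$ belongs to that part.

\begin{defn}
A \emph{region} is a cycle $C$ of $G^\circ$, together with a division of $V(C)$ into at least three subpaths of $C$, such that
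\begin{itemize}
\item the vertices of each subpath are all assigned to one and the same part;
\item no vertex strictly inside $C$ is assigned.
\end{itemize}
The subpaths, in their cyclic order, form the \emph{boundary cycle} of the region.
\end{defn}

\begin{lemma}\label{l:cut}
Let $C$ be a region, and let Marker divide its boundary cycle into intervals $I_1,I_2,I_3$. Then there are a face $\tau$ inside $C$ and a set $Y$ of vertices strictly inside $C$ such that $\phi(Y)$ meets each layer in at most three vertices, and such that the following hold once $\phi(Y)$, if non-empty, is made a part.
\begin{enumerate}
\item The vertices of $\tau$ lie in $V(C)\cup Y$.
\item The other faces inside $C$ are partitioned among at most three regions, whose cycles have their vertices in $V(C)\cup Y$.
\item The boundary cycles of these regions form a legal reply for Cutter.
\end{enumerate}
\end{lemma}

\begin{proof}
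Give colour $i$ to the vertices of the arcs in $I_i$. From each vertex strictly inside $C$, follow parents until $C$ is first reached, and give the vertex the colour found there. By Sperner's lemma there is a face $\tau=v_1v_2v_3$ inside $C$ in which $v_i$ has colour $i$.

Let $P_i$ be the path obtained by following parents from $v_i$ to the first vertex $u_i$ on $C$, so $P_i$ is trivial if $v_i\in V(C)$. All vertices of $P_i$ have colour $i$, so the three paths are disjoint. Put $Y=\bigcup_i V(P_i)\setminus\{u_i\}$. Then $\phi(Y)$ meets each layer in at most three vertices, and (1) holds.

Let $S_i$ be the path in $C$ from $u_i$ to $u_{i+1}$ which avoids $u_{i+2}$. Unless $S_i$ is the edge $v_iv_{i+1}$, the paths $S_i$, $P_i$, $P_{i+1}$ and the edge $v_iv_{i+1}$ form a cycle $C_i$. These cycles and $\tau$ divide up the disc bounded by $C$, and no vertex of $Y$ is strictly inside any $C_i$.

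Let $a_i\in I_i$ be the arc containing $u_i$. The path $S_i$ meets exactly the arcs from $a_i$ to $a_{i+1}$, each in a subpath. The remaining vertices of $C_i$, if there are any, form one subpath inside $Y$. This divides $C_i$ into subpaths as required. If there are only two of them, we split one, which is possible since $C_i$ has at least three vertices. The result is no longer than the $i$th cycle created when Cutter picks $a_1,a_2,a_3$. This proves (2) and (3).
\end{proof}

By Lemma \ref{l:open}(3), creating the part $\phi(Y)$ assigns no vertex of $G^\circ$ outside $Y$. So a cut does not disturb any region whose interior is disjoint from that of $C$.

\subsection{Bounding the number of cells in terms of the game}

\begin{theorem}\label{t:transfer}
Let $G$ have Euler genus at most $g$, where $g\geq 1$, and suppose that $v(k)\leq t$ whenever $3\leq k\leq 6g$. Then $G$ has a partition of layered width at most $3$ whose quotient has a core decomposition with $|X|\leq 2g+t$ and $N\leq 3t+1$.
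\end{theorem}

\begin{proof}
The conclusion passes to subgraphs. So, by adding vertices and edges inside faces, we may assume that $G$ triangulates a closed surface of Euler genus $g$. We keep the notation of the previous subsection.

The tree $T\cap Z$ is a union of at most $2g$ paths ending at the root. List these paths and remove from each the vertices of the earlier ones. The non-empty remainders are our first parts. Each is a subpath of $T$ meeting each layer at most once, and at most $2g-1$ edges of $T\cap Z$ join different parts. Delete from $C_0$ both copies of these edges and of the $g$ edges of $Z$ outside $T$. This leaves between $2$ and $6g-2$ paths, each assigned to a single part. After splitting one of them if necessary, $C_0$ becomes a region with between $3$ and $6g$ arcs.

In the \emph{first phase} Marker plays optimally, and Cutter replies according to Lemma \ref{l:cut}. After at most $t$ turns every region has at most five arcs. Let $X$ be the set of parts created so far, so that $|X|\leq 2g+t$. Every inner face of $G^\circ$ is now either one of the at most $t$ faces $\tau$ used in these turns, or lies inside one of at most $2t+1$ regions. Number these faces and regions $1,\dots,N$, so that $N\leq 3t+1$. Let $B_j\subseteq X$ be the set of parts to which the vertices bounding the $j$th of them are assigned. Then $|B_j|\leq5$.

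In the \emph{second phase} we keep applying Lemma \ref{l:cut}, with arbitrary choices of intervals, as long as a region remains. Each cut uses up one face, so this process stops, and at that point every vertex is assigned. By \eqref{e:lengths}, no region in this phase has more than five arcs. The resulting partition has layered width at most $3$. Let $H$ be its quotient.

Let $W_j$ be the set of parts created in the second phase inside the $j$th face or region; for a face this set is empty. Every edge of $G$ lies on a face, and so every edge of $H$ has both ends in some $W_j\cup B_j$.

It remains to bound the treewidth of $H[W_j]$ when the $j$th object is a region. This region and those arising inside it form a rooted tree, in which the children of $C$ are the regions obtained by cutting $C$. Let the bag of $C$ consist of those parts in $W_j$ which are assigned a vertex of $C$, together with the part created when $C$ is cut, if any. Each bag has at most six elements.

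Every face inside the $j$th region occurs as $\tau$ in some cut, so by Lemma \ref{l:cut}(1) every edge of $H[W_j]$ lies in a bag. A part created at $C$ can occur only in the bags of $C$ and its descendants. If it occurs in the bag of a proper descendant, then by Lemma \ref{l:cut}(2) it also occurs in the bag of that descendant's parent. So the bags form a tree-decomposition of width at most $5$.
\end{proof}

\section{A strategy for Marker}
A turn usually increases the total number of active arcs, so this number does not measure Marker's progress. We count only the excess over five. The \emph{potential} of a game state $\gamma$ is
\[
p(\gamma)=\sum_{C\in\gamma}\max\{\operatorname{length}(C)-5,\,0\}.
\]
The game ends exactly when the potential is zero.

\begin{theorem}\label{t:value}
For every $k\geq3$, we have $v(k)\leq\max\{k-5,0\}$.
\end{theorem}

\begin{proof}
It suffices to show that Marker can decrease the potential whenever it is positive. He selects a cycle of some length $\ell\geq6$, which contributes $\ell-5$, and divides it into intervals of at least two arcs each. Suppose that exactly $s$ of the cycles in Cutter's reply have length at least $6$.

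If $s=0$, the new cycles contribute nothing. If $s=1$, they contribute at most $\ell-6$, by the first inequality in \eqref{e:lengths}. If $s\geq2$, they contribute at most $\ell-3-2s\leq\ell-7$, by the second. In each case the potential drops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
By Theorem \ref{t:value}, we may apply Theorem \ref{t:transfer} with $t=6g-5$.
\end{proof}

For the rest of the paper, let $G$ have Euler genus at most $g$, where $g\geq1$, and let $H$, $X$, $W_j$ and $B_j$ be given by Theorem \ref{t:structure}. The \emph{contact graph} $Q$ has vertex set $X\cup\{w_1,\dots,w_N\}$, and is the union of the cliques on the sets $B_j\cup\{w_j\}$. It has at most $15N\leq 270g$ edges.

No edge of $H$ joins two different cells, and all neighbours of $W_j$ in $X$ lie in $B_j$. Hence replacing each vertex of $W_j$ by $w_j$ turns every edge of $H$ which is not inside a cell into an edge of $Q$.

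\section{Bounds for the queue number}
We order the contact graph at random. The following lemma is known (see \cite{DW04a}), and we include the short calculation.

\begin{lemma}\label{l:random}
Every graph with $m\geq 1$ edges has a vertex order in which all rainbows have size at most $e\sqrt{m/2}$.
\end{lemma}

\begin{proof}
Let $k=\lceil e\sqrt{m/2}\,\rceil$. In a uniformly random order, $k$ given disjoint edges form a rainbow with probability $2^kk!/(2k)!$. So the expected number of rainbows of size $k$ is at most
\[
\binom mk\frac{2^kk!}{(2k)!}\leq\frac{(2m)^k}{(2k)!}<\left(\frac{e^2m}{2k^2}\right)^k\leq1.
\]
Hence in some order all rainbows have size at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $g=0$ follows from Theorem \ref{t:old}, so let $g\geq1$. Since $e\sqrt{135}<32$, Lemma \ref{l:random} gives an order of $V(Q)$ in which all rainbows have size at most $32\sqrt g$. By Theorem \ref{t:tools}(2), each $H[W_j]$ has an order in which all rainbows have size at most $31$. We order $V(H)$ by substituting the order of $W_j$ for $w_j$. Each cell is then an interval.

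Consider a rainbow in $H$. Edges inside different cells are not nested, so at most $31$ edges of the rainbow lie inside cells. Let the other edges be $x_1y_1,\dots,x_sy_s$, where
\[
x_1<\dots<x_s<y_s<\dots<y_1.
\]
If $x_i$ and $x_{i+5}$ were in the same cell $W_j$, then so would be all of $x_i,\dots,x_{i+5}$. Then $y_i,\dots,y_{i+5}$ would be six distinct elements of $B_j$, which is impossible. In the same way, $y_i$ and $y_{i+5}$ are not in the same cell.

It follows that the edges $x_1y_1,\ x_6y_6,\ x_{11}y_{11},\dots$ correspond to a rainbow in $Q$. Hence $s/5\leq32\sqrt g$, and so $\qn(H)\leq160\sqrt g+31$. Theorem \ref{t:tools}(1) now gives
\[
\qn(G)\leq 9\big(160\sqrt g+31\big)+4=1440\sqrt g+283.\qedhere
\]
\end{proof}

\section{Bounds for track layouts and nonrepetitive colourings}
The three theorems in this section together prove Theorem \ref{t:others}.

\subsection{Track layouts}

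\begin{theorem}
We have $\tn(G)=O(g^{2/3})$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:tools}, the graph $Q$ has a layout with $O(g^{2/3})$ tracks, and each $H[W_j]$ has one with $c_0$ tracks, some of which may be empty. We replace each track $A$ of $Q$ by $c_0+1$ tracks. One of them is $A\cap X$. For each $i\leq c_0$, another is the concatenation, in the order of $A$, of the $i$th tracks of those cells $W_j$ with $w_j\in A$. All these sets are independent in $H$.

Suppose that two edges of $H$ cross. If both tracks involved lie in $X$, then we have a crossing in $Q$. If neither does, then both edges lie inside cells. They are not in different cells, since these come in the same order in both tracks, and so we have a crossing within one cell. In the remaining case the edges are $xy$ and $x'y'$, where $x$ and $x'$ are distinct vertices in one track of $X$. If $y$ and $y'$ are in different cells, then we have a crossing in $Q$. If both are in $W_j$, then $x,x'\in B_j$ are adjacent in $Q$ although they share a track. Each case is impossible, so $\tn(H)=O(g^{2/3})$.

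Now number the vertices in each intersection of a part and a layer with distinct labels from $\{1,2,3\}$. Put two vertices of $G$ in the same track if they have the same label, their layers agree modulo $3$, and their parts lie in the same track of $H$. Order each track by layer, and within a layer by the order of the parts. This uses at most $9\tn(H)$ tracks, and they are independent.

Suppose that $uv$ and $u'v'$ cross, with $u<u'$ and $v'<v$. Along both edges the layer changes by the same amount, since this amount lies in $\{-1,0,1\}$ and is determined modulo $3$. So $u$ and $u'$ share a layer, as do $v$ and $v'$. Thus the part of $u$ precedes that of $u'$, and the part of $v'$ precedes that of $v$. If all four parts lie in one track of $H$, then by independence $u,v$ share a part and $u',v'$ share a part, which contradicts these orders. Otherwise we have a crossing in $H$. Hence $\tn(G)\leq9\tn(H)$.
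\end{proof}

\subsection{Nonrepetitive colourings}
Here we need to control walks in the contact graph, and not just paths. We do so by making sure that certain small sets contain a \emph{unique} colour, meaning one which appears exactly once on the set. For small connected sets this is the idea of centred colourings of bounded degree graphs, as in \cite{DFMS21}. To handle long walks we also consider sets with two components.

\begin{lemma}\label{l:degree}
If $J$ is a graph with at most $n$ vertices and maximum degree at most $\Delta$, where $n$ and $\Delta$ are positive integers, then
\[
\pi^*(J)\leq 2^{16}\big(\lceil\log_2n\rceil+3\big)\Delta^2.
\]
\end{lemma}

\begin{proof}
Let $s=\lceil\log_2n\rceil+2$ and $q=2^{16}(s+1)\Delta^2$. Let $\mathcal U$ consist of all sets $U\subseteq V(J)$ such that either
\begin{itemize}
\item $2\leq|U|\leq s+1$ and $J[U]$ is connected, or
\item $|U|\in\{s,s+1\}$ and $J[U]$ has exactly two components.
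\end{itemize}

We first show that a colouring in which every $U\in\mathcal U$ has a unique colour is strongly nonrepetitive. Suppose that $v_1\dots v_{2t}$ is a repetitive lazy walk with $v_i\neq v_{i+t}$ for all $i$. For $j\leq t$ put
\[
U_j=\{v_1,\dots,v_j\}\cup\{v_{t+1},\dots,v_{t+j}\}.
\]
No $U_j$ has a unique colour. Each $U_j$ induces at most two components, and $U_t$ induces a connected graph. Moreover $|U_1|=2$ and $|U_{j+1}|\leq|U_j|+2$. If $|U_t|\leq s+1$, then $U_t\in\mathcal U$. Otherwise the first $U_j$ of size at least $s$ is in $\mathcal U$. Either way we have a contradiction.

Next we count the members of $\mathcal U$ of size $u$ containing a given vertex. There are at most $4^{u-1}$ rooted plane trees on $u$ vertices, so at most $(4\Delta)^{u-1}$ of these members are connected. For those with two components we choose the size of the component containing the given vertex, and a vertex of the other component. This gives at most $un(4\Delta)^{u-2}$ sets. They occur only when $u\geq s$, in which case $un\leq4^u$. So there are at most $(16\Delta)^u$ members in total.

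Now colour $V(J)$ uniformly at random with $q$ colours. If a set $U\in\mathcal U$ of size $u$ has no unique colour, then in a fixed ordering of $U$ at least $u/2$ vertices repeat an earlier colour. The probability of this event is at most
\[
2^u(u/q)^{u/2}\leq(128\Delta)^{-u}.
\]
The event is independent of the collection of all events for sets disjoint from $U$. Put $x_U=(64\Delta)^{-|U|}$. For every vertex $v$ we have $\sum_{U\ni v}x_U\leq\sum_{u\geq2}4^{-u}=1/12$. Hence
\[
x_U\prod_{U'\cap U\neq\emptyset}(1-x_{U'})\geq x_U\left(\frac{11}{12}\right)^{|U|}\geq(128\Delta)^{-|U|}.
\]
By the general Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS16}, with positive probability every $U\in\mathcal U$ has a unique colour.
\end{proof}

\begin{theorem}
If $g\geq 2$, then $\pi(G)=O\big(g^{2/3}(\log g)^{1/3}\big)$.
\end{theorem}

\begin{proof}
The graph $Q[X]$ has at most $8g$ vertices and at most $10N\leq180g$ edges. Let $\Delta=\lceil(g/\log_2g)^{1/3}\rceil$. At most $360g/\Delta$ vertices of $Q[X]$ have degree greater than $\Delta$. Give each of them a colour of its own, and colour the rest of $Q[X]$ by Lemma \ref{l:degree}. A repetitive lazy walk through a vertex with its own colour has $v_i=v_{i+t}$ for some $i$. So
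\[
\pi^*(Q[X])=O\big(g/\Delta+\Delta^2\log g\big)=O\big(g^{2/3}(\log g)^{1/3}\big).
\]

Extend this colouring to $H$ by giving each $H[W_j]$ a strongly nonrepetitive colouring, using the same $4^5$ new colours for all $j$. Let $v_1\dots v_{2t}$ be a repetitive lazy walk in $H$. If it avoids $X$, then it stays in one cell, and so $v_i=v_{i+t}$ for some $i$.

Otherwise, delete its terms outside $X$. Since $v_i\in X$ exactly when $v_{i+t}\in X$, the remaining sequence is repetitive, with the same terms paired up. Two consecutive remaining terms were either consecutive in the walk, or separated by a subwalk inside one cell $W_j$, in which case both lie in $B_j$. In either case they are equal or adjacent in $Q[X]$. So the remaining sequence is a lazy walk in $Q[X]$, and again $v_i=v_{i+t}$ for some $i$.

Hence $\pi^*(H)\leq\pi^*(Q[X])+4^5$, and the result follows from Theorem \ref{t:tools}(1).
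\end{proof}

\subsection{Lower bounds}
For $\pi$, the following argument is essentially that of Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR02}. The same random graph works for the track number.

\begin{theorem}
For all large $g$ there is a graph of Euler genus at most $g$ whose track number and nonrepetitive chromatic number are both $\Omega\big(g^{2/3}(\log g)^{-1/3}\big)$.
\end{theorem}

\begin{proof}
Let $n$ be a large multiple of $8$, let $h=n/4$, and let $R$ be the binomial random graph on $n$ vertices with edge probability $\rho=10\sqrt{\ln n/n}$. Given a sequence $a_1,b_1,\dots,a_h,b_h$ of distinct vertices, let $\Gamma$ be the graph on $\{1,\dots,h\}$ in which $ij$ is an edge when $a_ia_j$ and $b_ib_j$ are both edges of $R$. With high probability, the following hold for every such sequence.
\begin{enumerate}
\item If $\{1,\dots,h\}$ is split into two sets of size at least $h/3$, then $\Gamma$ has an edge between them.
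\item Every set of at least $h/3$ indices contains distinct $i,j$ with $a_jb_i\in E(R)$.
\end{enumerate}
Indeed, there are at most $n^{n/2}2^h$ choices of a sequence and a set of indices. For each of them, (1) fails with probability at most $\exp(-2\rho^2h^2/9)\leq n^{-n}$, and (2) fails with probability $\exp(-\Omega(n^{3/2}))$. Fix an outcome $R$ which has these properties and at most $\rho n^2$ edges.

Any partition of $V(R)$ into at most $n/2$ classes contains $h$ disjoint pairs $\{a_i,b_i\}$, each lying within a class. Suppose first that the classes are colour classes. By (1), some component of $\Gamma$ has at least $h/3$ vertices. By (2), it contains a path $i_1\dots i_t$ with $a_{i_t}b_{i_1}\in E(R)$. Then $a_{i_1}\dots a_{i_t}b_{i_1}\dots b_{i_t}$ is a repetitively coloured path.

Suppose instead that the classes are tracks. Name the vertices so that $a_i<b_i$ for $i\leq h/2$ and $b_i<a_i$ for $i>h/2$. By (1), there is an edge of $\Gamma$ between these two halves, and it gives a crossing.

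So $\pi(R)$ and $\tn(R)$ both exceed $n/2$. The Euler genus of $R$ is at most its number of edges, and hence at most $10n^{3/2}\sqrt{\ln n}$. Taking $n$ as large as possible subject to this being at most $g$ completes the proof.
\end{proof}

\end{document}
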